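\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that $(6m,4m,3m,5)$-concentrators exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondarenko, Prymak and Radchenko gave a computer-assisted proof that $(6m,4m,3m,5.05)$-concentrators exist for all large $m$, and conjectured that $5.05$ can be replaced by $5$. We prove their conjecture, and hence their theorem, by an elementary argument of about one page that can be checked by hand. A short supplement extends the result to every $m\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(n,p,q,r)$-concentrator} is a bipartite graph with $n$ inputs, $p$ outputs and at most $rn$ edges, in which every set of at most $q$ inputs can be matched to distinct outputs.

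\subsection*{Previous results}
Following Pinsker's probabilistic approach \cite{Pin}, Pippenger \cite{Pip} proved that $(6m,4m,3m,6)$-concentrators exist. Kalton and Roberts \cite{KR} used these graphs to approximate nearly additive set functions by additive ones.

Bondarenko, Prymak and Radchenko \cite[Theorem~1.1]{BPR} lowered $6$ to $5.05$ for all large $m$. Their proof estimates a triple sum. It splits the sum into two ranges and reduces the harder range to an optimization in three variables. The critical point is then located by computer, through an equation of degree five. They conjectured that $(6m,4m,3m,5)$-concentrators exist for all large $m$. They also reported that their union bound gives the value $5$ for $m\le150$, by computer calculation, but fails to do so for large $m$ \cite[Remark~2.2]{BPR}.

We know of no later improvement or simpler proof of their theorem. Feige, Feldman and Talgam-Cohen \cite{FFT} and Ho and Kania \cite{HK} improved the approximation constants using biregular graphs with other parameters. For example, \cite{FFT} obtains input degree $5$ when the ratio of outputs to inputs is $5/7$ instead of $2/3$. The biregular construction does not apply to degree $5$ and ratio $2/3$, because the output degree would be $15/2$. Kolmogorov and Rol\'{\i}nek \cite{KoR} studied related expanders of fractional average degree, again with computer assistance.

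\subsection*{What is new}

\begin{theorem}\label{main}
For every sufficiently large $m$ there is a $(6m,4m,3m,5)$-concentrator.
\end{theorem}

Such a graph is also a $(6m,4m,3m,5.05)$-concentrator, so Theorem~\ref{main} contains the main theorem of \cite{BPR} and proves the conjecture made there. The whole proof is in Section~\ref{proof}. It uses only Hall's marriage theorem and elementary inequalities. There is a single sum, with no division into ranges, no Stirling formula and no numerical optimization. Section~\ref{all}, which is not needed for Theorem~\ref{main}, removes the assumption that $m$ is large.

The new ingredient is the choice of random graph. It lets us handle the unequal output degrees with the one inequality
\begin{equation}\label{key}
(1-9z^2)^2(1+z)\le e^{z-18z^2}\le e^{1/72}\qquad(|z|\le 1/3),
\end{equation}
which follows from $1+x\le e^x$ and $z-18z^2=\frac1{72}-18(z-\frac1{36})^2$.

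The surrounding method is classical. We take a union bound over violations of Hall's condition and control the sum by its first and last terms; see \cite{Pip} and also \cite{BPR,KoR,HK}. Superposing independent random layers is standard (see, for example, \cite{KoR}). Prescribing the types of edges at each class of vertices is familiar from protograph codes \cite{Th}.

\subsection*{Notation}
We write $N(A)$ for the set of neighbours of $A$. For real $s$ and an integer $k\ge0$, we put $\binom sk=s(s-1)\cdots(s-k+1)/k!$.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection*{The graph}
Let $X$ be a set of $6m$ inputs. Split the $4m$ outputs into two sets $U$ and $V$ of size $2m$. Choose five independent random maps $f_1,\dots,f_5\colon X\to U\cup V$, each uniformly among the maps with the following numbers of preimages:
\[
\begin{array}{l|ccccc}
 & f_1&f_2&f_3&f_4&f_5\\ \hline
\text{preimages of each point of }U&3&3&0&0&2\\
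\text{preimages of each point of }V&0&0&3&3&1
\end{array}
\]
Such maps exist because each column sums to $3$ and $|X|=3\cdot 2m$. Form $G$ by joining each $x\in X$ to $f_1(x),\dots,f_5(x)$, merging repeated edges. Then $G$ has at most $5\cdot6m$ edges.

\begin{lemma}\label{pair}
Let $A\subseteq X$ and $B\subseteq U\cup V$. Put $k=|A|$ and $s=\frac32|B|$, and suppose that $s\ge k\ge1$. Then
\[
\Pr[N(A)\subseteq B]\le e^{k/72}\binom sk^5\binom{6m}k^{-5}.
\]
\end{lemma}

\begin{proof}
Write $|B\cap U|=s/3+t$ and $|B\cap V|=s/3-t$. The distribution of each $f_j$ is invariant under permutations of $X$. Hence the five sets $f_j^{-1}(B)$ are independent, uniformly random subsets of $X$ of sizes
\[
s+3t,\quad s+3t,\quad s-3t,\quad s-3t,\quad s+t.
\]
We have $N(A)\subseteq B$ exactly when all five contain $A$. This is impossible if $s-3|t|<k$. Otherwise its probability is
\[
\prod_{i=0}^{k-1}\frac{(s-i+3t)^2(s-i-3t)^2(s-i+t)}{(6m-i)^5}
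=\prod_{i=0}^{k-1}\Bigl(\frac{s-i}{6m-i}\Bigr)^5(1-9z_i^2)^2(1+z_i),
\]
where $z_i=t/(s-i)$ satisfies $|z_i|<1/3$. Apply \eqref{key} to each factor.
\end{proof}

\subsection*{The union bound}
Let $P$ be the probability that $G$ is not a $(6m,4m,3m,5)$-concentrator. In that event, Hall's theorem gives a set $A$ of $k$ inputs with $1\le k\le3m$ and $|N(A)|<k$. In particular, $N(A)$ lies in some set $B$ of $k$ outputs.

For real $s\ge k$ we have $\binom sk2^k\le(1+2)^s$. Indeed, for $x>0$ the Taylor expansion of $(1+x)^s$ to order $k$ has nonnegative terms and a nonnegative remainder. Taking $s=3k/2$ gives $\binom{3k/2}k\le(27/4)^{k/2}$. Summing the bound of Lemma~\ref{pair} over the $\binom{6m}k\binom{4m}k$ pairs $(A,B)$, we get
\begin{equation}\label{sum}
P\le\sum_{k=1}^{3m}a_k,\qquad\text{where}\quad
a_k=c^k\binom{4m}k\binom{6m}k^{-4},\quad
c=e^{1/72}\Bigl(\frac{27}4\Bigr)^{5/2}.
\end{equation}

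\subsection*{The first and last terms}
The ratio
\[
\frac{a_k}{a_{k-1}}=c\,\frac{k^3(4m+1-k)}{(6m+1-k)^4}
\]
increases for $2\le k\le3m$: the denominator decreases, and the numerator has derivative $k^2(12m+3-4k)>0$. So the largest term of the sum is the first or the last, and
\[
P\le3m\max(a_1,a_{3m}).
\]
The first term is $a_1=c/(324m^3)$. For the last, the binomial theorem gives $\binom{4m}{3m}\le4^{4m}/3^{3m}$ and $\binom{6m}{3m}\ge2^{6m}/(6m+1)$. Therefore
\[
a_{3m}\le(6m+1)^4\,\theta^m,\qquad\text{where}\quad \theta=\frac{c^3}{3^3\,2^{16}}.
\]
Since $e^{-1/12}>11/12$ and $(243/256)^8<0.95^8<0.815^2<2/3$, we have
\begin{equation}\label{theta}
\theta^2=e^{1/12}\,\frac{3^{39}}{2^{62}}
=e^{1/12}\cdot\frac43\cdot\Bigl(\frac{243}{256}\Bigr)^8
<\frac{12}{11}\cdot\frac43\cdot\frac23=\frac{32}{33}.
\end{equation}
Thus $P\to0$ as $m\to\infty$, which proves Theorem~\ref{main}. \qed

\begin{remark}
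Counted with multiplicity, the outputs in $U$ have degree $8$ and those in $V$ have degree $7$. The same two degrees occur in \cite{BPR}, where one random permutation generates all the edges. In that model, a set $B$ rich in outputs of degree $8$ is more likely to contain $N(A)$, and this advantage has to be weighed against the number of such sets. In our graph the advantage is the factor $1+z$ in \eqref{key}. But such a set is also unbalanced between $U$ and $V$, so it loses the factor $(1-9z^2)^2$ in the first four maps. This is why one bound suffices for all sets $B$ of a given size.
\end{remark}

\section{Supplement: every \texorpdfstring{$m$}{m}}\label{all}

\begin{proposition}
For every $m\ge1$, the graph $G$ is a $(6m,4m,3m,5)$-concentrator with probability greater than $1/2$.
\end{proposition}

\begin{proof}
We repeat the union bound with $|B|=k-1$ and keep the lower-order factors. Every input has a neighbour in $U$ and one in $V$, so a set $A$ with $|N(A)|<|A|=k$ has $k\ge3$. Then $s=3(k-1)/2\ge k$, and Lemma~\ref{pair} applies. For $3\le k\le3m$ we have
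\[
\binom{4m}{k-1}\le3\binom{4m}k,\qquad
\binom{3(k-1)/2}k\le\binom{3k/2-1}k=\frac13\binom{3k/2}k .
\]
Stirling's formula states that $\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{\rho(x)}$ with $0<\rho(x)<1/(12x)$ for all $x>0$. Since $3e^{1/(9k)}\le 3e^{1/27}<81/26<\pi$, it gives
\[
\binom{3k/2}k\le\sqrt{\frac3{2\pi k}}\;e^{1/(18k)}\Bigl(\frac{27}4\Bigr)^{k/2}
\le\frac1{\sqrt{2k}}\Bigl(\frac{27}4\Bigr)^{k/2}.
\]
Put $b_k=(2k)^{-5/2}a_k$. The ratio $b_k/b_{k-1}=(1-1/k)^{5/2}a_k/a_{k-1}$ again increases for $2\le k\le 3m$. In place of \eqref{sum} we therefore obtain
\[
P\le\frac3{3^5}\sum_{k=3}^{3m}b_k\le\frac1{27}\max(mb_1,\,mb_{3m}).
\]

As $c<2\cdot7^{5/2}<324$, we have $mb_1<1$. For the last term, use the standard bound $\binom{2n}n\ge4^n/(2\sqrt n)$, which follows by induction from $(2n+1)^2\ge4n(n+1)$. With $n=3m$ it gives $a_{3m}\le144m^2\theta^m$. By \eqref{theta}, we have $m\theta^{2m}\le\sum_{j=1}^m\theta^{2j}<32$. Hence
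\[
mb_{3m}\le\frac{144\,m^3\theta^m}{(6m)^{5/2}}
=4\sqrt{\frac{m\theta^{2m}}6}<4\sqrt{\frac{32}6}<10 .
\]
It follows that $P<10/27<1/2$.
\end{proof}

\end{document}
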